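# A short proof of the Bakhtin–Święch theorem on conditioned diffusion exit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin and Święch proved a central limit theorem for a small-noise diffusion conditioned to leave a domain through an unlikely part of the boundary. The main work is an expansion of the gradient of the logarithm of the exit probability, which they proved for additive noise and a flat exit set. We give a short linear proof, consisting of a crude upper bound, one comparison with an explicit barrier, and a rescaled Schauder estimate. The same proof allows curved boundaries and variable diffusion matrices, and it gives the expansion to all orders with all derivatives.

## 1. Results

Let
$$dX=b(X)\,dt+\varepsilon\sigma(X)\,dW$$
be a non-explosive diffusion in $\mathbb R^n$, with $b,\sigma\in C^2$ and $a=\sigma\sigma^{\top}$ positive definite. Let $\tau$ be its exit time from a domain $O$. For a Borel set $\Gamma\subset\partial O$ put
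$$C_\Gamma=\{\tau<\infty,\ X_\tau\in\Gamma\},\qquad h(x)=\mathsf P_x(C_\Gamma).$$
When $h>0$, put
$$v^\varepsilon=-\varepsilon^2\log h,\qquad \beta_\varepsilon=b-aDv^\varepsilon .$$
The field $\beta_\varepsilon$ is the drift of $X$ conditioned on $C_\Gamma$.

### The expansion

We use two hypotheses.

* **(S)** $O$ is bounded, with $C^\infty$ boundary and outer normal $\nu$. The set $\Gamma$ is nonempty and relatively open, and $a,b\in C^\infty(\bar O)$.
* **(B)** No forward orbit of $b$ stays in $\bar O$ forever.

Define the Hamiltonian, the action and the value function by
$$H(x,p)=\tfrac12p\cdot a(x)p-b(x)\cdot p,\qquad I(\gamma)=\tfrac12\int(\dot\gamma-b(\gamma))\cdot a(\gamma)^{-1}(\dot\gamma-b(\gamma))\,ds,$$
$$v(x)=\inf\{I(\gamma):\ t\ge0,\ \gamma\in H^1([0,t];\bar O),\ \gamma(0)=x,\ \gamma(t)\in\Gamma\}.$$
Thus $v\ge 0$, and $v=0$ on $\Gamma$. Call a relatively open set $N\subset O\cup\Gamma$ a *regular region* if:

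* **(R1)** $v\in C^\infty(N)$ and $H(x,Dv)=0$ in $N$;
* **(R2)** the field $\beta=b-aDv$ satisfies $\beta\cdot\nu>0$ on $N\cap\Gamma$;
* **(R3)** the $\beta$-orbit $S^tx$ of each $x\in N$ stays in $N$ until it reaches $N\cap\Gamma$, at a finite time $T(x)\ge0$.

**Theorem 1.** *Assume (S) and (B), and let $N$ be a regular region. There are $v_1,v_2,\ldots\in C^\infty(N)$ such that, for every compact $K\subset N$ and all integers $k,m\ge0$,*
$$\Big\|v^\varepsilon-v-\sum_{j=1}^k\varepsilon^{2j}v_j\Big\|_{C^m(K)}=O(\varepsilon^{2k+2})\qquad(\varepsilon\to0).$$
*The first coefficient is $v_1(x)=\frac12\int_0^{T(x)}\operatorname{tr}(aD^2v)(S^tx)\,dt$. In particular,*
$$Dv^\varepsilon=Dv+\varepsilon^2Dv_1+O(\varepsilon^4)\tag{1}$$
*uniformly on compact subsets of $N$, including those that meet $\Gamma$.*

### The central limit theorem

The next statement needs neither (S) nor (B).

**Theorem 2.** *Suppose $h>0$ in $O$. Let $\beta$ be a $C^2$ vector field on an open set $G$. Suppose that its orbit $\xi_t$ from $x_0\in O\cap G$ stays in $O\cap G$ for $t<T$ and reaches $z=\xi_T\in G\cap\partial O$. Assume that near $z$ the boundary is a $C^2$ hypersurface $M\subset\Gamma$ transversal to $\beta(z)$, and that*
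$$\sup_{G\cap O}|\beta_\varepsilon-\beta|=o(\varepsilon).\tag{2}$$
*Decompose vectors as $q=(\pi_\beta q)\,\beta(z)+\pi_Mq$ with $\pi_Mq\in T_zM$, and let $\dot\Phi=D\beta(\xi)\Phi$, $\Phi(0)=\mathrm{Id}$. Then, under $\mathsf P_{x_0}(\,\cdot\mid C_\Gamma)$,*
$$\varepsilon^{-1}(\tau-T,\ X_\tau-z)\ \Rightarrow\ (-\pi_\beta\phi,\ \pi_M\phi),\qquad \phi=\Phi(T)\int_0^T\Phi(t)^{-1}\sigma(\xi_t)\,dW_t .$$
*The limit is a nondegenerate Gaussian vector in $\mathbb R\times T_zM$.*

**Corollary 3.** *Under the hypotheses of Theorem 1, Theorem 2 applies to every $x_0\in N\cap O$, with $\beta=b-aDv$ and with $O(\varepsilon^2)$ in (2).*

### Previous results

The convergence $v^\varepsilon\to v$ is due to Fleming [F2], and Evans and Ishii [EI] gave a PDE proof. In regions of regularity, Fleming [F1] obtained $C^1$ expansions for evolution problems, and Fleming and Souganidis [FS] obtained $C^0$ expansions for stationary problems. Fleming and James [FJ] obtained WKB series for finite-horizon exit probabilities. Almada Monter and Bakhtin [AB] proved the exit central limit theorem for a drift that crosses the boundary transversally, and the conditioned theorem in dimension one.

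The best result I know for the present problem is that of Bakhtin and Święch [BS], and I know of no proof other than theirs.

* Their Theorem 2.1 is Theorem 2, with $O(\varepsilon^{1+\alpha})$ in (2). That $\partial O$ coincides with $M$ near $z$ is implicit in their use of [AB].
* Their Theorem 4.2, which contains the difficulty, is (1) with remainder $o(\varepsilon^2)$. It assumes that $a=\mathrm{Id}$ and that $\Gamma$ lies in a hyperplane with $O$ on one side.
* Their Theorem 4.3 is Corollary 3 under the same restrictions. They state their belief that flatness is unnecessary.

*The hypotheses of [BS, Theorem 4.2] imply ours.* Their condition (B2) says that every path $[0,\infty)\to\bar O$ has infinite action, which gives (B). Their $v^0$ is our $v$, since a path ending on $\Gamma$ can be continued along $\nu$.

In one of their "regions of strong regularity" $N$, the function $v$ is smooth. The $\beta$-orbit of each point of $N$ is a minimizer that stays in $N$ and ends on $\Gamma$ transversally. This gives (R3) and
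$$v(x)=\tfrac12\int_0^{T(x)}(Dv\cdot aDv)(S^tx)\,dt.$$
Differentiating along the orbit gives $\beta\cdot Dv=-\frac12Dv\cdot aDv$, which is (R1).

In (R2) only the sign is in question. If $\beta$ pointed inward at $y\in N\cap\Gamma$, then $v$ would vanish on the orbit entering at $y$, since it is nonnegative and nonincreasing there. Hence $Dv=0$ and $\beta=b$ on that orbit. Their condition (B1) gives $b\cdot\nu<0$ on $\bar\Gamma$, so the orbit could not return to $\Gamma$. This contradicts (R3).

### What is new

The main contribution is the proof of Theorem 1. It also removes the flatness and additive-noise assumptions and gives all orders and all derivatives. Theorem 2 is not new. We prove it directly so that the whole argument rests on textbook facts.

The proof in [BS] works with the nonlinear equation for $v^\varepsilon$. The resulting equation for $v^\varepsilon-v$ has $Dv^\varepsilon$ among its coefficients, so gradients must be controlled before the expansion can start. After importing a uniform gradient bound and the convergence theorem from [EI, F2], that proof passes through seven stages:

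1. a boundary barrier;
2. a bound on second normal derivatives;
3. semiconcavity up to the boundary, which is where flatness is needed;
4. convergence of gradients;
5. a $C^0$ expansion, using a lemma of [FS];
6. a second boundary barrier;
7. a stochastic representation of the differentiated equation.

We work instead with $w=e^{v/\varepsilon^2}h$, which solves a linear equation with known coefficients. One comparison expands $w$ to any order in the supremum norm. Each derivative then costs a factor $\varepsilon^{-2}$, and we pay for it by expanding one order further. No uniform gradient bound, semiconcavity or viscosity solution theory is needed. Nor do we import a large deviation theorem, since the elementary one-sided bound of Lemma 4 suffices.

The individual devices are known. Factoring out the exponential and solving transport equations is the WKB method, as in [FJ]. Exponential barriers on a tube of characteristics come from [FS]. Trading powers of the small parameter for derivatives is standard in semiclassical analysis; see for example [HS]. Lemma 4 follows the smoothing argument of [IS, §2], with an escape function as in [DH, §6.4]. The linearization in Section 5 is that of [AB].

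## 2. Notation and standard facts

Put
$$\mu=\varepsilon^2,\qquad Af=\tfrac12\operatorname{tr}(aD^2f),\qquad L=\mu A+b\cdot D .$$
Constants never depend on $\mu$. The product rule gives
$$e^{u/\mu}L(e^{-u/\mu}f)=\mu Af+(b-aDu)\cdot Df+\big(\mu^{-1}H(x,Du)-Au\big)f.\tag{3}$$

We use the maximum principle for $L$, solvability of the Dirichlet problem, and the following classical estimate, which involves no small parameter ([GT, Ch. 6], [ADN, §7]).

**Schauder estimate.** Let $\Omega_r$ denote either the ball $\{|y|<r\}$ or the half-ball $\{|y|<r,\ y_n\ge0\}$. Let $\mathcal L$ be a linear second-order operator on $\Omega_2$, with ellipticity constant at least $1/\Lambda$ and coefficients of $C^{m,1/2}$ norm at most $\Lambda$. Let $U\in C^{m+2,1/2}(\Omega_2)$, with $U=0$ on $\{y_n=0\}$ in the half-ball case. Then
$$\|U\|_{C^{m+2,1/2}(\Omega_1)}\le C(n,m,\Lambda)\big(\|U\|_{C^0(\Omega_2)}+\|\mathcal LU\|_{C^{m,1/2}(\Omega_2)}\big).\tag{4}$$

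**Regularity of $h$ for fixed $\varepsilon$.** It is classical that $h\in C^2(O)$ and $Lh=0$. Under (S), moreover, $h$ is smooth and positive on $O\cup\Gamma$ and equals $1$ on $\Gamma$.

We recall the reasons. Let $\tau'$ be the exit time from a ball with closure in $O$. For continuous $f$, Itô's formula shows that $u_f(x)=\mathsf E_xf(X_{\tau'})$ is the solution of the Dirichlet problem. By (4), the class of $f$ for which $u_f$ is a classical solution of $Lu=0$ is closed under bounded pointwise limits. It therefore contains all bounded Borel functions, and $h=u_h$ by the strong Markov property.

Under (S), use $O$ in place of the ball. Take smooth $f_j\uparrow\mathbf 1_\Gamma$ that eventually equal $1$ on each compact subset of $\Gamma$. Applying (4) to $u_{f_j}-1$ gives smoothness of $h$ up to $\Gamma$. The strong maximum principle gives positivity.

## 3. A crude upper bound

**Lemma 4.** *Assume (S) and (B). For each $\eta>0$ and all sufficiently small $\mu$, we have $h\le e^{(\eta-v)/\mu}$ on $O\cup\Gamma$.*

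*Proof.* It suffices to find $u\in C^\infty(\bar O)$ with
$$|u-v|\le\eta/2\quad\text{and}\quad H(x,Du)<0\qquad\text{on }\bar O.\tag{5}$$
Indeed, (3) then gives $Le^{-u/\mu}\le0$ for small $\mu$. Since $u\le\eta/2$ on $\Gamma$, Itô's formula and Fatou's lemma yield
$$e^{-u(x)/\mu}\ge\mathsf E_x\big[e^{-u(X_\tau)/\mu};C_\Gamma\big]\ge e^{-\eta/(2\mu)}h(x),$$
which implies the claim.

*Smoothing $v$.* Any $x,y\in\bar O$ are joined in $\bar O$ by a unit-speed path of length at most $C|x-y|$, so $v$ is Lipschitz. At a point $x\in O$ where $v$ is differentiable, test the definition of $v$ with paths that begin with a short segment of velocity $q=b(x)-a(x)Dv(x)$. This gives
$$0\le\tfrac12Dv\cdot aDv+q\cdot Dv=-H(x,Dv).$$
So $H(x,Dv)\le0$ almost everywhere.

Extend $\nu$ smoothly to $\bar O$. For small $s>0$ and all $x\in\bar O$, the point $x-s\nu(x)$ lies in $O$, at distance at least $s/2$ from $\partial O$. Take a mollifier $\rho_s\ge0$ supported in the ball of radius $s^2$, and put
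$$u_s(x)=(\rho_s*v)(x-s\nu(x)).$$
Up to an error $O(s)$, the vector $Du_s(x)$ is an average of values $Dv(y)$ with $|y-x|\le Cs$. Since $H$ is convex in $p$, we obtain
$$|u_s-v|\le Cs,\qquad H(x,Du_s)\le Cs\qquad\text{on }\bar O.$$

*Making the inequality strict.* Extend $b|_{\bar O}$ to a smooth compactly supported field, with flow $\varphi_t$. By (B), for each $x\in\bar O$ there is $t>0$ with $\varphi_tx\notin\bar O$. Choose a smooth $\chi\ge0$ with $\chi(x)>0$ and $\varphi_t(\operatorname{supp}\chi)\cap\bar O=\emptyset$. Then $g_x=\int_0^t\chi\circ\varphi_{-r}\,dr$ satisfies
$$b\cdot Dg_x=\chi-\chi\circ\varphi_{-t}=\chi\quad\text{on }\bar O.$$
By compactness, a finite sum $g$ of such functions has $b\cdot Dg>0$ on $\bar O$. After multiplying $g$ by a small positive constant, we have $H(x,Dg)\le-\kappa<0$ on $\bar O$.

By convexity, $u=(1-\theta)u_s+\theta g$ satisfies $H(x,Du)\le Cs-\theta\kappa$. Choosing first $\theta>0$ and then $s$ small gives (5). ∎

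## 4. Proof of Theorem 1

**Step 1: the linear equation.** On $N$ put $w=e^{v/\mu}h$ and $c=Av$. By (3) and (R1),
$$Pw:=\mu Aw+\beta\cdot Dw-cw=0,\qquad w=1\ \text{ on }N\cap\Gamma .$$
By (R2), (R3) and the implicit function theorem, the time $T(x)$ and the endpoint $\zeta(x)=S^{T(x)}x$ are smooth on $N$. Along orbits, $T$ decreases at unit rate and $\zeta$ is constant. Define smooth functions on $N$ by
$$w_0(x)=\exp\Big(-\int_0^{T(x)}c(S^tx)\,dt\Big),\qquad w_j(x)=w_0(x)\int_0^{T(x)}\frac{Aw_{j-1}}{w_0}(S^tx)\,dt\quad(j\ge1).$$
They satisfy
$$(\beta\cdot D-c)w_0=0,\qquad(\beta\cdot D-c)w_j=-Aw_{j-1}.$$
Hence the remainder $R_k=w-\sum_{j=0}^k\mu^jw_j$ satisfies
$$PR_k=-\mu^{k+1}Aw_k,\qquad R_k=0\ \text{ on }N\cap\Gamma.\tag{6}$$

**Step 2: the remainder is small.** We claim that, for every compact $K\subset N$,
$$\|R_k\|_{C^0(K)}=O(\mu^{k+1}).\tag{7}$$
It suffices to prove this in a relative neighbourhood of a given $x_0\in N$.

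Put $T_0=T(x_0)$ and $z=\zeta(x_0)$. The set $N$ is relatively open, and $-\beta$ points into $O$ on $N\cap\Gamma$. So for small $r>0$ the compact tube
$$\{S^{-t}y:\ y\in\partial O,\ |y-z|\le r,\ 0\le t\le T_0+r\}$$
is well defined and lies in $N$. On $N$ define
$$F=(T_0+r)\Big(1-\frac{|\zeta-z|^2}{r^2}\Big)-T.$$
Then $\beta\cdot DF=1$ and $F(x_0)=r$, and the set $\{F\ge0\}$ lies in the tube. Thus the open set $V=\{F>0\}\cap O$ has compact closure in $N$, and $\partial V\subset\Gamma\cup\{F=0\}$.

Let $C_0\ge1$ bound $\frac12DF\cdot aDF$, $|AF|$ and $|c|$ on $\bar V$. Put $\delta=1/(2C_0)$ and $\lambda_0=2C_0+3$. For $\lambda_0\le\lambda\le\delta/\mu$ we have, in $V$,
$$Pe^{-\lambda F}\le\big(-\lambda+C_0(\mu\lambda^2+\mu\lambda+1)\big)e^{-\lambda F}\le-e^{-\lambda F}.\tag{8}$$
Our barrier uses the two extreme values of $\lambda$:
$$\Psi=C_1\mu^{k+1}e^{-\lambda_0F}+2e^{\delta r/(4\mu)}e^{-\delta F/\mu},\qquad C_1=\max_{\bar V}e^{\lambda_0F}|Aw_k|.$$
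For small $\mu$ it has the following properties.

* In $V$, (6) and (8) give $P(\Psi\pm R_k)\le0$.
* On $\partial V\cap\Gamma$, we have $|R_k|=0\le\Psi$.
* On $\{F=0\}$, Lemma 4 with $\eta=\delta r/4$ gives $|R_k|\le e^{\delta r/(4\mu)}+C\le\Psi$.

By (3), the maximum principle for $L$ applies to $e^{-v/\mu}(\Psi\pm R_k)$. It gives $|R_k|\le\Psi$ on $\bar V$. On the relative neighbourhood $\{F>r/2\}$ of $x_0$, therefore,
$$|R_k|\le C_1\mu^{k+1}+2e^{-\delta r/(4\mu)}.$$
This proves (7).

**Step 3: derivatives.** Fix $x_0\in N$. If $x_0\in\Gamma$, use fixed smooth coordinates near $x_0$ in which $O$ is $\{x_n>0\}$. In either case,
$$P=\mu\operatorname{tr}(\alpha D^2)+(\beta'+\mu\beta'')\cdot D-c,$$
where $\alpha,\beta',\beta''$ are smooth and independent of $\mu$, and $\alpha$ is positive definite.

Let $x$ be near $x_0$. If $x_0\in O$ or $x_n>2\mu$, use balls and set $\bar x=x$, $\ell=\mu$. Otherwise use half-balls and set $\bar x=(x_1,\dots,x_{n-1},0)$, $\ell=3\mu$. In both cases $x\in\bar x+\ell\Omega_1$. By (6), the function $U(y)=R_k(\bar x+\ell y)$ solves
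$$\operatorname{tr}(\alpha D^2U)+\frac{\ell}{\mu}(\beta'+\mu\beta'')\cdot DU-\frac{\ell^2}{\mu}cU=-\ell^2\mu^kAw_k\quad\text{in }\Omega_2,$$
with the coefficients and $Aw_k$ evaluated at $\bar x+\ell y$. It vanishes on the flat side, if there is one.

This equation is uniformly elliptic, and its coefficients are bounded in every $C^m$, uniformly in $x$ and $\mu$. So (4) and (7) give $\|U\|_{C^m(\Omega_1)}\le C\mu^{k+1}$. Scaling back and covering $K$ by finitely many such neighbourhoods, we get
$$\|R_k\|_{C^m(K)}=O(\mu^{k+1-m}).$$
This holds for every $k$. Applying it with $k+m$ in place of $k$ removes the loss:
$$R_k=R_{k+m}+\sum_{j=k+1}^{k+m}\mu^jw_j=O(\mu^{k+1})\quad\text{in }C^m(K).$$

Finally, $v^\varepsilon=v-\mu\log w$ and $\min_Kw_0>0$. Taylor's formula for the logarithm turns the expansion of $w$ into the asserted expansion of $v^\varepsilon$. The function $-v_{j+1}$ is the coefficient of $\mu^j$ in the formal series $\log\sum_i\mu^iw_i$. In particular $v_1=-\log w_0$, which is the stated formula. ∎

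## 5. The central limit theorem

*Proof of Theorem 2.* Take $X$ to be the strong solution from $x_0$, and let $(\mathcal F_t)$ be the augmented filtration of $W$. Choose $T_1>T$ and $r>0$ such that $\xi$ extends to $[0,T_1]$ and the closed $r$-neighbourhood of this orbit lies in $G$. Put
$$\rho=\tau\wedge T_1\wedge\inf\{t\le T_1:|X_t-\xi_t|\ge r\}.$$

*Conditioning.* The martingale $m_t=\mathsf P(C_\Gamma\mid\mathcal F_t)/h(x_0)$ is continuous, since the filtration is Brownian. By the Markov property it equals $h(X_t)/h(x_0)$ for $t<\tau$. As $Lh=0$, Itô's formula gives, for $t<\rho$,
$$m_t=\exp\Big(\int_0^t\theta\cdot dW-\frac12\int_0^t|\theta|^2ds\Big),\qquad \theta_t=\mathbf 1_{t<\rho}\,\varepsilon^{-1}\big(\sigma^\top a^{-1}(\beta_\varepsilon-b)\big)(X_t).$$
For each small $\varepsilon$, the process $\theta$ is bounded by (2). The formula therefore extends to $t=\rho$ by continuity.

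The probability measure $\mathsf Q=m_\rho\mathsf P$ agrees with $\mathsf P(\cdot\mid C_\Gamma)$ on $\mathcal F_\rho$. By Girsanov's theorem, $\tilde W=W-\int\theta\,dt$ is a $\mathsf Q$-Brownian motion, and
$$dX=\beta_\varepsilon(X)\,dt+\varepsilon\sigma(X)\,d\tilde W\quad\text{up to time }\rho .$$
From now on we work under $\mathsf Q$.

*Linearization.* By (2) and the inequalities of Gronwall and Doob,
$$\mathsf E\sup_{t\le\rho}|X_t-\xi_t|^2\le C\varepsilon^2.\tag{9}$$
Let $dZ=D\beta(\xi)Z\,dt+\sigma(\xi)\,d\tilde W$ with $Z_0=0$. The law of $Z$ does not depend on $\varepsilon$, and $Z_T$ has the law of $\phi$. Up to time $\rho$, the difference $Y=X-\xi-\varepsilon Z$ satisfies
$$dY=D\beta(\xi)Y\,dt+\big[\beta_\varepsilon(X)-\beta(\xi)-D\beta(\xi)(X-\xi)\big]dt+\varepsilon\big[\sigma(X)-\sigma(\xi)\big]d\tilde W.$$
The first bracket is bounded by $o(\varepsilon)+C|X-\xi|^2$, and the second by $C|X-\xi|$. The same two inequalities and (9) now give
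$$\mathsf E\sup_{t\le\rho}|Y_t|=o(\varepsilon).\tag{10}$$

*The exit.* Near $z$ write $\partial O=\{f=0\}$, where $f\in C^2$ and $Df(z)\cdot\beta(z)=1$. Then $Df(z)\cdot q=\pi_\beta q$.

For small $s>0$, the set $\xi([0,T-s])$ is compact in $O$, and $f(\xi_{T-s})<0<f(\xi_{T+s})$. So a continuous path sufficiently close to $\xi$ first meets $\partial O$ at a time in $(T-s,T+s)$. By (9), $\mathsf Q(\rho=\tau)\to1$ and $\rho\to T$ in probability.

On $\{\rho=\tau\}$, (10) and the continuity of $Z$ give
$$X_\tau-z=(\tau-T)\beta(z)+\varepsilon Z_T+o(\varepsilon+|\tau-T|),$$
where $o(\cdot)$ is meant in probability. Since $f(X_\tau)=0$, we have $\pi_\beta(X_\tau-z)=O(|X_\tau-z|^2)$. Applying $\pi_\beta$ to the display therefore yields
$$\tau-T+\varepsilon\pi_\beta Z_T=o(\varepsilon+|\tau-T|).$$
Hence
$$\tau-T=-\varepsilon\pi_\beta Z_T+o(\varepsilon),\qquad X_\tau-z=\varepsilon\pi_MZ_T+o(\varepsilon).$$
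The event $\{\rho=\tau\}$ and the pair $(\rho,X_\rho)$ are $\mathcal F_\rho$-measurable. So the convergence in law also holds under $\mathsf P(\cdot\mid C_\Gamma)$.

The covariance of $\phi$ is positive definite because $a$ is. The map $q\mapsto(-\pi_\beta q,\pi_Mq)$ is an isomorphism onto $\mathbb R\times T_zM$, so the limit is nondegenerate. ∎

*Proof of Corollary 3.* Extend $\beta$ smoothly to a bounded neighbourhood $G$ of the orbit of $x_0$, with $\bar G\cap\bar O\subset N$. Conditions (R2) and (R3) give the geometric hypotheses of Theorem 2. Theorem 1 gives
$$\beta_\varepsilon-\beta=-aD(v^\varepsilon-v)=O(\varepsilon^2)$$
in $C^m(K)$ for every $m$ and every compact $K\subset N$. This implies (2). ∎

*Remark.* Condition (A2) of [BS] formally asks for more: a $C^2$ continuation of $\beta_\varepsilon$ to $G$, with the bound holding on $G$ for all $\varepsilon\in(0,1)$. This also follows. For the continuation, apply a cutoff and a bounded extension operator [GT, Lemma 6.37] to $\beta_\varepsilon-\beta$. For $\varepsilon\in[\varepsilon_0,1)$ the operators $L$ are uniformly elliptic, so (4) and Harnack's inequality bound $\log h$ in every $C^m(K)$.

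## 6. Regular regions exist

The proofs above are complete. We add a short argument showing that their hypotheses can be met for curved boundaries and variable $a$. It is the counterpart of [BS, Lemma 4.1].

**Proposition 5.** *Assume (S), and that $b\cdot\nu<0$ on $\bar\Gamma$. Then some regular region contains $\Gamma$.*

*Proof.* A union of regular regions is regular, so it suffices to find one containing a given $z\in\Gamma$. On $\Gamma$, the vector $p=2(b\cdot\nu)\nu/(\nu\cdot a\nu)$ satisfies
$$H(x,p)=0,\qquad(b-ap)\cdot\nu=-b\cdot\nu>0.$$
These Cauchy data are noncharacteristic. Extend $a$ and $b$ smoothly beyond $\bar O$. The method of characteristics [E, §3.2] gives a smooth solution $u$ of $H(x,Du)=0$ in a ball $B(z,r)$, with $u=0$ and $Du=p$ on $\partial O\cap B(z,r)\subset\Gamma$.

Put $\beta_u=b-aDu$. For a path in this ball from $x$ to $\Gamma$, completing the square gives
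$$I(\gamma)=u(x)+\tfrac12\int(\dot\gamma-\beta_u(\gamma))\cdot a(\gamma)^{-1}(\dot\gamma-\beta_u(\gamma))\,ds.\tag{11}$$

Let $\varphi_t$ be the flow of $b$. Choose $t_0>0$ so small that $t_0\sup_{\bar O}|b|<r/4$ and $\varphi_{-t_0}(\bar\Gamma)\cap\bar O=\emptyset$. Let $\gamma:[0,t]\to\bar O$ end on $\Gamma$.

* If $t\ge t_0$, Gronwall's inequality gives $|\gamma(t-t_0)-\varphi_{-t_0}\gamma(t)|\le C\sqrt{I(\gamma)}$. So $I(\gamma)$ is at least a positive constant.
* If $t<t_0$, the length of $\gamma$ is at most $r/4+C\sqrt{I(\gamma)}$.

Hence there is $\kappa>0$ such that every such path starting in $B(z,r/2)$ with $I(\gamma)<\kappa$ stays in $B(z,r)$.

Let $N$ consist of the points reached from $\Gamma\cap B(z,s)$ by the flow of $-\beta_u$ at times in $[0,s)$. For small $s$, this is a relatively open subset of $(O\cup\Gamma)\cap B(z,r/2)$ on which $u<\kappa$. By (11), $v=u$ on $N$, and (R1)–(R3) follow. ∎
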